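\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\clg}{\mathcal{G}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\title{Haar systems for Ore semigroup actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Renault and Sundar which characterises the Ore semigroup actions whose semi-direct product groupoid has a Haar system. Small right translations move the groupoid into its own interior, and this exhibits the fibre integrals as uniform limits of continuous functions. The argument uses no null sets, no convergence theorem for integrals and no countability assumption.
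\end{abstract}

\noindent {\bf AMS Classification No.:} Primary 22A22; Secondary 54H20, 43A05.\\
{\bf Keywords.} Haar systems, Ore semigroups, Wiener-Hopf groupoids.

\section{Introduction}

The groupoid approach to Wiener-Hopf operators, due to Muhly and Renault \cite{MR}, requires a Haar system on groupoids whose fibres are proper closed subsets of a group. For the classical operators on the half-line, the groupoid is
\[
\{(x,g)\in[0,\infty]\times\mathbb{R}: x+g\geq 0\},
\]
and the fibre over $x$ carries the restriction of Lebesgue measure. In general, there is no reason for the restriction of Haar measure to a moving closed set to vary continuously. Nica \cite{Nica} studied this problem for reductions of transformation groupoids, and Hilgert and Neeb \cite{HN} treated the Wiener-Hopf groupoids of Lie semigroups. Renault and Sundar then considered an arbitrary injective action of a locally compact Ore semigroup $P$ on a compact space $X$. Their main result, Theorem 4.3 of \cite{RS}, says that the semi-direct product $\clg=X\rtimes P$ has a Haar system exactly when the action map $X\times\Int(P)\to X$ is open, and that the restricted Haar measures then form one.

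The difficulty lies in the continuity of these measures, which is proved in \cite{RS} in three steps. First, the boundary of each fibre is shown to be null. This is a lemma of Hilgert and Neeb, obtained by constructing infinitely many disjoint translates of a piece of the boundary inside a set of finite measure. Next, a density argument reduces the problem to product functions. Finally, the indicator functions of the fibres are shown to converge almost everywhere along convergent sequences in $X$, and dominated convergence is applied. The later papers \cite{Sun1,Sun2} rely on this proof, and we know of no other.

In the present work, these three steps are replaced by one inequality. The openness hypothesis implies that, for $t\in\Int(P)$, the right translate $\clg t$ lies in the interior of $\clg$ in $X\times G$, where $G$ is the ambient group. (For the half-line, $\clg t$ is the region $x+g\geq t$.) A continuous cut-off function therefore fits between $\clg t$ and $\clg$. An integral against the cut-off is continuous in $x$, and it is squeezed between two integrals which differ only by a small translation of the integrand.

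Let us indicate what is borrowed. The groupoid is that of \cite{RS}, which builds on \cite{ER}, and the easy implications of the theorem are proved as in \cite{RS}. The open subset of $X\times G$ that we use also occurs in the proof of Proposition 6.4 of \cite{RS}, where it serves to study a dilation once the Haar system is available. Moving a set slightly into its own interior is a classical device: it underlies the continuity of volume on convex bodies \cite{Sch} and smooth approximation in Sobolev spaces under the segment condition \cite{Ada}. Our contribution is the observation that this device, applied to the whole groupoid at once, proves the theorem directly. No result of \cite{RS} or \cite{HN} is used in the proof.

The paper is arranged as follows.

In Section 2, we recall the groupoid and verify the properties that we need.

Section 3 contains the approximation lemma and the proof of the theorem, followed by a consequence for reductions of transformation groupoids.

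Section 4 illustrates this consequence with the Wiener-Hopf groupoid.

Spaces are Hausdorff throughout. Second countability, which is assumed in \cite{RS}, is not needed for the theorem.

\section{The groupoid of a semigroup action}

Let $G$ be a locally compact group with identity $e$ and left Haar measure $dg$. The modular function $\Delta$ is normalised by $\int h(g)\,dg=\Delta(t)\int h(gt)\,dg$. We fix a closed subsemigroup $P\subset G$ with $e\in P$ such that
\begin{enumerate}
\item[(C1)] $G=PP^{-1}$, and
\item[(C2)] the interior $\Int(P)$ is dense in $P$.
\end{enumerate}
Being open subsets of $P$, both $P\Int(P)$ and $\Int(P)P$ lie in $\Int(P)$. We also fix a compact space $X$ with a continuous right action of $P$. The action is assumed to be injective, which means that $x\mapsto xa$ is injective for each $a\in P$.

Call $b\in P$ a \emph{denominator} of $g\in G$ if $gb\in P$. Denominators exist by (C1), and if $b$ is one, so is $bp$ for each $p\in P$. Any $b,d\in P$ have a common multiple $bp=dq$ with $p,q\in P$, as one sees by writing $b^{-1}d=pq^{-1}$. In particular, any two elements of $G$ have a common denominator. For $x,y\in X$ and a denominator $b$ of $g$, consider the equation
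\begin{equation}
\label{source}
x(gb)=yb.
\end{equation}
By injectivity, it has at most one solution $y$, and it is equivalent to the equation with $bp$ in place of $b$. Passing to a common multiple, we see that it does not depend on the choice of $b$.

Let $\clg=X\rtimes P$ be the subspace of $X\times G$ consisting of the pairs $(x,g)$ for which \eqref{source} has a solution. Denote this solution by $s(x,g)$, and put $r(x,g)=x$. Then $\clg$ is a groupoid over $X$, with operations
\[
(x,g)(y,h)=(x,gh),\qquad (x,g)^{-1}=(y,g^{-1}),\qquad\text{where } y=s(x,g).
\]
Indeed, if $z=s(y,h)$ and $c$ is a common denominator of $h$ and $gh$, then $x(ghc)=y(hc)=zc$, so that $s(x,gh)=z$. Reading \eqref{source} from right to left gives $s(y,g^{-1})=x$. Taking $b=e$ shows that $X\times P\subset\clg$ and that $s(x,a)=xa$ for $a\in P$. Multiplying $(x,g)\in\clg$ by $(s(x,g),a)$, we obtain
\begin{equation}
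\label{translate}
(x,ga)\in\clg\quad\text{and}\quad s(x,ga)=s(x,g)a\qquad\text{for } (x,g)\in\clg,\ a\in P.
\end{equation}

\begin{lmma}
\label{charts}
Let $E\subset X$. If $Eb$ is open (respectively closed) in $X$ for every $b\in P$, then $s^{-1}(E)$ is open (respectively closed) in $X\times G$.
\end{lmma}
\textit{Proof.} The open sets $W_b=X\times\Int(P)b^{-1}$, $b\in P$, cover $X\times G$, since $gb\in P$ implies $gbt\in\Int(P)$ for $t\in\Int(P)$. By \eqref{source}, $s^{-1}(E)\cap W_b$ is the preimage of $Eb$ under the continuous map $W_b\ni(x,g)\mapsto x(gb)\in X$. \hfill $\Box$

\medskip
If $E$ is closed, then every $Eb$ is compact, and the lemma applies. Hence $\clg=s^{-1}(X)$ is closed in $X\times G$, and $s$ is continuous. It follows that $\clg$ is a locally compact groupoid.

\section{Existence of a Haar system}

We begin with a lemma on closed sets, in which neither the semigroup nor the groupoid appears. For a subset $C$ of a product $Z\times G$, write
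\[
C_x=\{g\in G:(x,g)\in C\},\qquad Ct=\{(x,gt):(x,g)\in C\}.
\]

\begin{lmma}
\label{squeeze}
Let $Z$ be a locally compact space and let $C\subset Z\times G$ be closed. Let $T$ be a subset of $G$ with $e\in\overline{T}$, and suppose that $Ct\subset\Int(C)$ for every $t\in T$. Then
\begin{enumerate}
\item[(1)] for $x\in Z$, the measure $1_{C_x}(g)\,dg$ has support $C_x$, and
\item[(2)] for $f\in C_c(C)$, the function $I(x)=\int_{C_x}f(x,g)\,dg$ is continuous on $Z$.
\end{enumerate}
\end{lmma}
\textit{Proof.} If $g\in C_x$, then every neighbourhood of $g$ contains a point $gt$ with $t\in T$, and this point is interior to the closed set $C_x$. This gives (1).

For (2), we may assume that $f\geq0$. Let $t\in T$. By Urysohn's lemma, there is a continuous function $\phi_t:Z\times G\to[0,1]$ which is supported in $\Int(C)$ and equals $1$ on the compact set $Ct\cap\supp(f)$. Extended by zero, $\phi_tf$ belongs to $C_c(Z\times G)$. Thus $I_t(x)=\int_G(\phi_tf)(x,g)\,dg$ is continuous in $x$. Since $1_{Ct}f\leq\phi_tf\leq f$ on $C$, we have
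\begin{equation}
\label{main inequality}
\Delta(t)\int_{C_x}f(x,gt)\,dg=\int_{C_xt}f(x,g)\,dg\ \leq\ I_t(x)\ \leq\ \int_{C_x}f(x,g)\,dg .
\end{equation}
The two ends differ by the integral over $C_x$ of $f(x,g)-\Delta(t)f(x,gt)$. This integrand is continuous on $C\times(T\cup\{e\})$ and is zero at $t=e$. For $t$ in a fixed compact neighbourhood $N$ of $e$, it vanishes outside the compact set $\supp(f)N^{-1}\subset Z\times G$. So, as $t\to e$ in $T$, it tends to zero uniformly, while $g$ is confined to a fixed compact set. Hence $I_t\to I$ uniformly on $Z$, and $I$ is continuous. \hfill $\Box$

\medskip
Recall from \cite{Ren} that a left Haar system on $\clg$ is a family $(\nu^x)_{x\in X}$ of Radon measures with $\supp(\nu^x)=r^{-1}(x)$ such that, for every $f\in C_c(\clg)$, the function $x\mapsto\int f\,d\nu^x$ is continuous and
\[
\int f(\gamma\eta)\,d\nu^{s(\gamma)}(\eta)=\int f\,d\nu^{r(\gamma)}\qquad\text{for }\gamma\in\clg.
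\]
Put $Q_x=\{g\in G:(x,g)\in\clg\}$, and define the measure $\lambda^x$ on $\clg$ by
\[
\int f\,d\lambda^x=\int_{Q_x}f(x,g)\,dg,\qquad f\in C_c(\clg).
\]

\begin{thm}[Renault and Sundar {\cite[Theorem 4.3]{RS}}]
\label{main theorem}
For $\clg=X\rtimes P$ as in Section 2, these five conditions are equivalent.
\begin{enumerate}
\item[(1)] There is a left Haar system on $\clg$.
\item[(2)] The action map $X\times\Int(P)\to X$ is open.
\item[(3)] The set $XU$ is open in $X$ for every open $U\subset\Int(P)$.
\item[(4)] The set $X\Int(P)a$ is open in $X$ for every $a\in P$.
\item[(5)] The family $(\lambda^x)_{x\in X}$ is a left Haar system on $\clg$.
\end{enumerate}
\end{thm}
\textit{Proof.} The implications $(5)\Rightarrow(1)$ and $(2)\Rightarrow(3)$ are immediate, and $(3)\Rightarrow(4)$ follows on taking $U=\Int(P)a$.

The implication $(1)\Rightarrow(2)$ is standard. If $(\nu^x)$ is a Haar system and $O\subset\clg$ is open, then $r(O)$ is the union of the open sets $\{x:\int f\,d\nu^x>0\}$, where $f\geq0$ runs over $C_c(O)$. So $r$ is open, and by inversion so is $s$. The action map in (2) is the restriction of $s$ to the open set $X\times\Int(P)$.

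It remains to prove $(4)\Rightarrow(5)$. Put $E=X\Int(P)$. By (4) and Lemma \ref{charts}, $s^{-1}(E)$ is open in $X\times G$. By \eqref{translate},
\[
\clg t\subset s^{-1}(E)\subset\clg\qquad\text{for } t\in\Int(P).
\]
As $e\in\overline{\Int(P)}$, Lemma \ref{squeeze} applies with $C=\clg$ and $T=\Int(P)$. It gives the support and continuity conditions. For invariance, let $(x,g)\in\clg$ have source $y$. Left multiplication by $(x,g)$ maps $r^{-1}(y)$ onto $r^{-1}(x)$. Thus $gQ_y=Q_x$, and therefore $\int_{Q_y}f(x,gh)\,dh=\int_{Q_x}f(x,h)\,dh$ for $f\in C_c(\clg)$. \hfill $\Box$

\medskip
The rest of the paper consists of by-products of Lemma \ref{squeeze}.

\begin{rmrk}\rm
The lemma of Hilgert and Neeb (\cite[Lemma II.12]{HN}, in the form of \cite[Lemma 4.1]{RS}), from which the original proof starts, can be read off from \eqref{main inequality}. The boundary of $C_x$ lies in $C_x\setminus C_xt$, so the integral of $f(x,\cdot)$ over it is at most the difference of the two ends of \eqref{main inequality}, which tends to zero. Hence every compact subset of the boundary is null. Their lemma is the case where $Z$ is a point, $CP\subset C$ and $T=\Int(P)$.
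\end{rmrk}

We also obtain a sufficient condition for reductions, in the spirit of \cite[Proposition 1.3]{Nica} and \cite[Corollary 4.4]{RS}. It involves neither compactness nor the Ore condition.

\begin{crlre}
\label{reduction}
Let $G$ act continuously on the right on a locally compact space $Y$, and let $V\subset Y$ be closed. Suppose that every neighbourhood of $e$ contains an element $t$ with $Vt\subset\Int(V)$. Then the restricted Haar measures form a left Haar system on the reduction $(Y\rtimes G)_{|V}$.
\end{crlre}
\textit{Proof.} The reduction is the closed set $C=\{(v,g)\in V\times G:vg\in V\}$. For $t$ as above, $Ct$ lies in $\{(v,g)\in V\times G:vg\in\Int(V)\}$, which is open in $V\times G$ and contained in $C$. Apply Lemma \ref{squeeze} with $Z=V$. Invariance is checked as in Theorem \ref{main theorem}. \hfill $\Box$

\section{An example}

Let $G$ be second countable, and let $P$ satisfy the assumptions of Section 2, except possibly (C1). With the Fell topology, the closed subsets of $G$ form a compact space on which $G$ acts continuously by right translation (see \cite{HN} or \cite[Section 3]{Sun2}). In this space, the sets meeting a given open set form an open family, and the sets containing $e$ form a closed family. Put
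\[
Y=\overline{\{P^{-1}g:g\in G\}},\qquad V=\overline{\{P^{-1}a:a\in P\}}.
\]
The space $V$ is the order compactification of $P$, and $(Y\rtimes G)_{|V}$ is the Wiener-Hopf groupoid.

Following \cite[Section 3]{Sun2}, consider the open set $O=\{A\in Y:A\cap\Int(P)\neq\emptyset\}$. If $P^{-1}g\in O$, then $g\in P$. Such points are dense in $O$, so $O\subset V$. Every $A\in V$ contains $e$, so $Vt\subset O$ for $t\in\Int(P)$. Corollary \ref{reduction} now gives the Haar system on the Wiener-Hopf groupoid; compare \cite{HN} and \cite[Proposition 5.1]{RS}.

\end{document}
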